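\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\Cinft}{{\rm C^{\infty}}}
\newcommand{\CT}{{\rm C^{\infty}_c}}
\newcommand{\Syms}{{\rm S^{-\infty}}}
\newcommand{\Symsl}{{\rm S^{-\infty}_{la}}}
\newcommand{\Lb}{{\rm L}^{-\infty}_b}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Kcal}{{\mathcal K}}
\newcommand{\Ug}{{\mathfrak U}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dbar}{{\mathchar'26\mkern-12mu d}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
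\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Integral operators on the Oshima compactification]{Integral operators on the Oshima compactification of a Riemannian symmetric space. Kernels by averaging over a solvable subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\widetilde\X$ be the Oshima compactification of a non-compact Riemannian symmetric space $G/K$, with $G$ semisimple. By a theorem of Parthasarathy and Ramacher, a rapidly decreasing function $f$ on $G$ acts on $\widetilde\X$ by a totally characteristic pseudodifferential operator $\pi(f)$ of order $-\infty$. We give a short proof. An average over the solvable factor of the Iwasawa decomposition expresses the kernel of $\pi(f)$, in projective coordinates, as an absolutely convergent integral. A single estimate for this integral yields the symbol bounds, the lacunary condition, and the description of the Schwartz kernel.
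\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a connected real semisimple Lie group with finite centre, $K$ a maximal compact subgroup, and $l$ the rank of $\X=G/K$. Oshima \cite{oshima78} constructed a closed analytic $G$-manifold $\widetilde\X$ which contains $2^l$ copies of $\X$, separated by hypersurfaces with normal crossings. This note is concerned with the operators
\begin{equation}
\label{eq:pi}
\pi(f)u(x)=\int_G f(g)\,u(g^{-1}\cdot x)\,dg,\qquad u\in\Cinft(\widetilde\X),
\end{equation}
where $dg$ is a Haar measure and $f$ decreases rapidly on $G$. The main theorem of Parthasarathy and Ramacher \cite[Theorem 2]{PR1}, see also \cite{PR2,PR14}, says that in Oshima's charts $\pi(f)$ is given by a lacunary symbol of order $-\infty$, and that its kernel is determined by its values on the open orbits. On the closure of each open orbit, $\pi(f)$ therefore belongs to the class $\Lb$ of Melrose \cite{melrose}. Our aim is a simpler proof of this theorem.

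The proof in \cite{PR1}, modelled on \cite{ramacher06}, treats the symbol as an oscillatory integral over $G$. The fundamental vector fields are computed on every orbit, and a matrix of derivatives of the phase is shown to be invertible. An induction then converts powers of the covariable into elements of the enveloping algebra, which are integrated by parts. Lacunarity takes a further argument, and the assertion on the kernel is deduced from \cite[Lemma 4.1]{melrose}. Cupit-Foutou, Parthasarathy and Ramacher \cite{CPR} later carried the result over to real loci of strict wonderful varieties. They clarified the geometry by means of the action of a parabolic subgroup on a chart, while retaining the inversion of a matrix and the integration by parts.

Here none of these steps is needed, because the kernel can be written down. Let $S=N^-A$, and let $x=(n,t)$ be Oshima's coordinates. Dividing the last $l$ coordinates of $g^{-1}\cdot x$ by those of $x$, one obtains a point $\sigma(g,x)$ of $N^-\times\R^l_+$, which we regard as an element of the group $S$. Then $\sigma(gs^{-1},x)=s\,\sigma(g,x)$ for $s\in S$, also at boundary points $x$. It follows that the image of the measure $f\,dg$ under $\sigma(\cdot,x)$ has the density
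\[
z\longmapsto\int_G f\big(g\,\sigma(g,x)\,z^{-1}\big)\,\psi(\sigma(g,x))\,dg
\]
with respect to left Haar measure on $S$, where $\psi\in\CT(S)$ is a fixed bump function. This expression can be differentiated and estimated directly, and the symbol is essentially its Fourier transform. The required bounds on $\sigma$ come from the compactness of $\widetilde\X$.

The quotients forming $\sigma$, and the idea of exploiting the subgroup $N^-A$, are taken from \cite{PR1,CPR}. Averaging against a bump function is a classical device in the theory of quotient measures \cite[Chapter VII, \S2]{bourbaki}. It serves here as an explicit form, with parameters, of Harish-Chandra's submersion principle, of which a Schwartz version can be found in \cite[Appendix B.2]{AG}. The map $(g,x)\mapsto(x,\sigma(g,x))$ may be viewed as a local expression for the map from the action groupoid to the $b$-groupoid studied by Bradd, Higson and Yuncken \cite{BHY}. We rely on no result of these works. Beyond textbook facts, only Oshima's construction of $\widetilde\X$ is assumed.

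That construction is recalled in Section \ref{Sec:2}. Section \ref{Sec:3} defines totally characteristic operators and translates between their symbols and kernels. In Section \ref{Sec:4} we derive and estimate the above integral, and then state and prove the theorem.

\section{The Oshima compactification}
\label{Sec:2}

Fix an Iwasawa decomposition $G=N^-AK$, with $N^-$ corresponding to the negative restricted roots. Let $\Delta=\{\alpha_1,\dots,\alpha_l\}$ be the simple roots, and $H_1,\dots,H_l$ the dual basis of the Lie algebra of $A$. For $\Theta\subset\Delta$, let $M_\Theta A_\Theta N^+_\Theta$ be the Langlands decomposition of the associated standard parabolic subgroup, so that the $H_j$ with $\alpha_j\notin\Theta$ span the Lie algebra of $A_\Theta$. Put $P_\Theta(K)=(M_\Theta\cap K)A_\Theta N_\Theta^+$, and for $t\in\R^l$ set
\[
\Theta_t=\{\alpha_j:t_j\neq0\},\qquad \ba(t)=\exp\Big(-\sum_{t_j\neq0}\log|t_j|\,H_j\Big).
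\]
The space $\widetilde\X$ consists of the classes $[g,n,t]$ of triples in $G\times N^-\times\R^l$, where $[g,n,t]=[\tilde g,\tilde n,\tilde t\,]$ means that
\[
\sgn t_j=\sgn\tilde t_j\ \text{ for all } j,\qquad g\,n\,\ba(t)P_{\Theta_t}(K)=\tilde g\,\tilde n\,\ba(\tilde t\,)P_{\Theta_t}(K).
\]
The group $G$ acts by left multiplication on the first entry.

\begin{theorem}[Oshima {\cite[Theorem 5]{oshima78}}]
\label{thm:oshima}
The space $\widetilde\X$ is a compact real-analytic manifold with an analytic $G$-action. For every $\gamma\in G$, the map $\phi_\gamma(n,t)=[\gamma,n,t]$ is an analytic diffeomorphism of $N^-\times\R^l$ onto an open set $\widetilde U_\gamma\subset\widetilde\X$.
\end{theorem}

We identify $N^-$ with $\R^k$ through exponential coordinates, and $U=\widetilde U_e$ with $\R^{k+l}$ through $\phi_e$. Points of $U$ are written $x=(x_1,\dots,x_{k+l})=(n,t)$. Other vectors are split as $z=(z',z'')\in\R^k\times\R^l$, and products and quotients in $\R^l$ are taken componentwise. By the definition of $\widetilde\X$,
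\begin{equation}
\label{eq:sign}
\sgn\,(g\cdot x)_j=\sgn x_j\qquad\text{for } j>k,\ \text{ whenever } x,\ g\cdot x\in U.
\end{equation}

Next, identify the group $S=N^-A$ with the open set $\R^k\times\R^l_+\subset\R^{k+l}$ by $z\mapsto z'\,\ba(z'')$, where $\R_+=(0,\infty)$. Since $\ba(z'')\ba(t)\in\ba(tz'')A_{\Theta_t}$, we have
\begin{equation}
\label{eq:action}
z\cdot(e,t)=(z',tz''),\qquad z\in S,\quad t\in\R^l.
\end{equation}
In particular, $U$ is the union of the $S$-orbits of the points $(e,t)$, and hence is stable under $S$.

Let $\Pcal$ be the ring of polynomials in $z_1,\dots,z_{k+l}$ and $1/z_{k+1},\dots,1/z_{k+l}$. The group law of $N^-$ is polynomial, and $\ba(z'')$ acts on each negative root space by a monomial in $z''$. Thus multiplication in $S$ is polynomial, and inversion has components in $\Pcal$. The Jacobian matrix $\partial_y(z^{-1}y)|_{y=z}$, which expresses the coordinate vector fields through the left-invariant ones, therefore has entries in $\Pcal$. This has two consequences. Each $\partial_z^\alpha$ is a linear combination of left-invariant differential operators on $S$ with coefficients in $\Pcal$. Moreover, left Haar measure on $S$ is $d_Sz=J(z)\,dz$, where $J\in\Pcal$ is the determinant of this matrix and $dz$ is Lebesgue measure.

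\section{Review of totally characteristic operators}
\label{Sec:3}

For an open set $W\subset\R^{k+l}$, put $W^*=\{(n,t)\in W:t_1\cdots t_l\neq0\}$. A smooth function $\tilde a$ on $W\times\R^{k+l}$ lies in $\Syms(W\times\R^{k+l})$ if each of its derivatives is $O((1+\|\xi\|)^{-N})$ for every $N$, locally uniformly in $x\in W$. It is \emph{lacunary}, written $\tilde a\in\Symsl(W\times\R^{k+l})$, if in addition
\begin{equation}
\label{eq:lac}
\int e^{i(1-r)\xi_j}\,\tilde a(x,\xi)\,d\xi_j=0\qquad\text{for } r<0,\quad j>k.
\end{equation}
Such a symbol defines the operator
\begin{equation}
\label{eq:op}
Tu(x)=\int e^{ix\cdot\xi}a(x,\xi)\,\hat u(\xi)\,\dbar\xi,\qquad a(x,\xi)=\tilde a(x,\xi',t\xi''),
\end{equation}
where $u\in\CT(W)$, $x=(n,t)$, and $\dbar\xi=(2\pi)^{-k-l}d\xi$. An operator on a manifold with corners is \emph{totally characteristic of class $\Lb$} if it has this form in the charts of an atlas modelled on $\R^k\times[0,\infty)^l$.

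The following description by kernels is well known, compare \cite{melrose} and \cite[Section 18.3]{hoermander}. We write $\one=(1,\dots,1)\in\R^l$.

\begin{lemma}
\label{lem:fourier}
Suppose that $B(x,z)\in\Syms(W\times\R^{k+l})$ vanishes unless $z''\in\R^l_+$, and put
\begin{equation}
\label{eq:TB}
Tu(x)=\int B(x,z)\,u(z',tz'')\,dz,\qquad
\tilde a(x,\xi)=e^{-i(n,\one)\cdot\xi}\int e^{iz\cdot\xi}B(x,z)\,dz.
\end{equation}
Then $\tilde a\in\Symsl(W\times\R^{k+l})$, and \eqref{eq:op} holds. The Schwartz kernel of $T$ is a locally integrable function on $W\times W$, given for $x\in W^*$ by
\begin{equation}
\label{eq:kernel}
K_T(x,y)=\frac{B(x,y',y''/t)}{|t_1\cdots t_l|}=\int e^{i(x-y)\cdot\xi}a(x,\xi)\,\dbar\xi.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform is continuous on Schwartz space, and derivatives of $e^{-i(n,\one)\cdot\xi}$ grow polynomially. Hence $\tilde a\in\Syms$. By Fourier inversion in one variable, the integral \eqref{eq:lac} involves only the values of $B$ on the hyperplane $z_j=r$, and these vanish for $r<0$. Inserting $u(y)=\int e^{iy\cdot\xi}\hat u(\xi)\,\dbar\xi$ into \eqref{eq:TB} gives \eqref{eq:op}.

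For $x\in W^*$, define $K_T$ by the first equality in \eqref{eq:kernel}. The substitution $y=(z',tz'')$ yields
\[
Tu(x)=\int K_T(x,y)u(y)\,dy,\qquad e^{ix\cdot\xi}a(x,\xi)=\int e^{iy\cdot\xi}K_T(x,y)\,dy,
\]
and Fourier inversion gives the second equality. Finally, $\int|K_T(x,y)|\,dy=\int|B(x,z)|\,dz$, and the right-hand side is locally bounded on all of $W$. As $W\setminus W^*$ is a null set, $K_T$ is locally integrable on $W\times W$ and is the Schwartz kernel of $T$.
\end{proof}

\section{Invariant integral operators}
\label{Sec:4}

Let $|g|$ be the distance from $e$ to $g$ in a left-invariant Riemannian metric on $G$, so that $|gh|\le|g|+|h|$ and $|g^{-1}|=|g|$. Denote by $\Ug$ the complexified enveloping algebra of $G$, by $L$ the left regular representation on $\Cinft(G)$, and put $\pi(g)u(x)=u(g^{-1}\cdot x)$ for functions $u$ on $\widetilde\X$.

\begin{definition}
A function $f\in\Cinft(G)$ is rapidly decreasing, written $f\in\Sch(G)$, if $dL(X)f(g)=O(e^{-N|g|})$ for all $X\in\Ug$ and all $N$.
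\end{definition}

The definition in \cite{PR1} also lists an integrability condition, which we need not assume. A quantity will be called \emph{moderate in $g$} if it is bounded by $Ce^{\kappa|g|}$ for some constants $C,\kappa$.

We recall a standard argument, compare \cite[Section 2.A.2]{wallach}. Subdividing a minimal geodesic, one writes $g$ as a product of at most $|g|+1$ elements of the compact set $Q=\{h:|h|\le1\}$. So every submultiplicative function which is bounded on $Q$ is moderate. Since $\widetilde\X$ is compact, this applies to the operator norm of $\pi(g)$ on ${\rm C}^m(\widetilde\X)$, for every $m$. Thus
\begin{equation}
\label{eq:moderate}
\|\Ad(g)\|\quad\text{and}\quad\|\pi(g)\|_{{\rm C}^m(\widetilde\X)\to{\rm C}^m(\widetilde\X)}\quad\text{are moderate in } g.
\end{equation}
Also, $Q^2\subset EQ$ for a finite set $E$, whence $Q^p\subset E^{p-1}Q$. The volume of balls therefore grows at most exponentially, and
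\begin{equation}
\label{eq:volume}
\int_Ge^{-N|g|}\,dg<\infty\qquad\text{for large } N.
\end{equation}

Consider now the open set $\Ocal=\{(g,x)\in G\times U:g^{-1}\cdot x\in U\}$. It is stable under $(g,x)\mapsto(gs^{-1},x)$ for $s\in S$, because $S$ preserves $U$. On $S$ we use the weight
\[
\omega(z)=1+\|z\|+\sum_{j>k}1/z_j,
\]
where $\|z\|$ is the Euclidean norm. Each element of $\Pcal$ is bounded by a multiple of a power of $\omega$.

\begin{lemma}
\label{lem:sigma}
There is a unique smooth map $\sigma:\Ocal\to S$ such that $g^{-1}\cdot x=\sigma(g,x)\cdot(e,t)$, where $x=(n,t)$. It satisfies
\begin{equation}
\label{eq:equiv}
\sigma(gs^{-1},x)=s\,\sigma(g,x),\qquad s\in S.
\end{equation}
If $x$ and $g^{-1}\cdot x$ are confined to a compact set $\Kcal\subset U$, then $\omega(\sigma(g,x))$ and each derivative $\partial_x^\beta\sigma(g,x)$ are moderate in $g$, uniformly in $x$.
\end{lemma}

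\begin{proof}
For $x\in U^*$, formula \eqref{eq:action} forces
\begin{equation}
\label{eq:sigma}
\sigma_j(g,x)=(g^{-1}\cdot x)_j\quad(j\le k),\qquad \sigma_j(g,x)=(g^{-1}\cdot x)_j/x_j\quad(j>k),
\end{equation}
and by \eqref{eq:sign} this is a point of $S$. For such $x$, uniqueness implies \eqref{eq:equiv}.

Given $\Kcal$, choose $\varrho\in\CT(U)$ equal to $1$ near $\Kcal$, and put $u_j=\varrho\,x_j\in\Cinft(\widetilde\X)$. For $j>k$, the function $\pi(g)u_j$ vanishes on the hyperplane $x_j=0$ of $U$, again by \eqref{eq:sign}. So, for $g^{-1}\cdot x$ near $\Kcal$,
\[
\sigma_j(g,x)=
\begin{cases}
\pi(g)u_j(x),& j\le k,\\[1mm]
\displaystyle\int_0^1\big(\partial_j\,\pi(g)u_j\big)(x_1,\dots,rx_j,\dots,x_{k+l})\,dr,& j>k.
\end{cases}
\]
The right-hand sides are smooth on $G\times U$, and by \eqref{eq:moderate} their $x$-derivatives of every order are moderate in $g$, uniformly for $x\in\Kcal$. As $\Kcal$ is arbitrary and $U^*$ is dense, $\sigma$ has a unique smooth extension to $\Ocal$, with the asserted bounds on $\partial_x^\beta\sigma$. The identity
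\[
\sigma_j(g,x)\,\sigma_j(g^{-1},g^{-1}\cdot x)=1,\qquad j>k,
\]
follows from \eqref{eq:sigma} and extends to $\Ocal$ by continuity. It shows that $\sigma_j$ stays positive, and that $1/\sigma_j$ is moderate in $g$ for $x,\ g^{-1}\cdot x\in\Kcal$. Lastly, \eqref{eq:equiv} extends by continuity.
\end{proof}

Define the smooth character $\delta$ of $S$ by $\int_S\Phi(rs)\,d_Sr=\delta(s)\int_S\Phi(r)\,d_Sr$. Fix a non-negative $\psi_0\in\CT(S)$ with $\int_S\psi_0(r^{-1})\,d_Sr=1$, and put $\psi=\delta\psi_0$. From now on, integrands containing $\sigma(g,x)$ are understood to be zero outside $\Ocal$. The next proposition is the heart of the proof.

\begin{proposition}
\label{prop:B}
Let $f\in\Sch(G)$ and $v\in\CT(U)$. For $x=(n,t)\in U$ set
\begin{equation}
\label{eq:B}
B(x,z)=J(z)\,v(z',tz'')\int_Gf\big(g\,\sigma(g,x)\,z^{-1}\big)\,\psi(\sigma(g,x))\,dg,\qquad z\in S,
\end{equation}
and $B(x,z)=0$ for $z\in\R^{k+l}\setminus S$. Then $B\in\Syms(U\times\R^{k+l})$, and for every bounded continuous function $w$ on $\R^{k+l}$,
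\begin{equation}
\label{eq:push}
\int_Gf(g)\,v(g^{-1}\cdot x)\,w(\sigma(g,x))\,dg=\int B(x,z)\,w(z)\,dz.
\end{equation}
\end{proposition}

\begin{proof}
We abbreviate $\sigma=\sigma(g,x)$, and begin with \eqref{eq:push}. Fix $x$, and put $w_1(z)=v(z',tz'')w(z)$. By \eqref{eq:action}, $v(g^{-1}\cdot x)w(\sigma)=w_1(\sigma)$. Left invariance gives $\int_S\psi_0(r^{-1}\sigma)\,d_Sr=1$, so that
\begin{align*}
\int_Gf(g)\,w_1(\sigma)\,dg
&=\int_S\int_Gf(g)\,w_1(\sigma)\,\psi_0(r^{-1}\sigma)\,dg\,d_Sr\\
&=\int_S\int_Gf(gr^{-1})\,w_1(r\sigma)\,\psi_0(\sigma)\,dg\,d_Sr\\
&=\int_G\int_Sf(g\sigma z^{-1})\,w_1(z)\,\psi(\sigma)\,d_Sz\,dg.
\end{align*}
In the second line we replaced $g$ by $gr^{-1}$, using \eqref{eq:equiv} and the unimodularity of $G$. In the third we put $z=r\sigma$. The same computation with $|f|$ and $|w_1|$ justifies the use of Fubini's theorem, since $f$ is integrable by \eqref{eq:volume}. This proves \eqref{eq:push}.

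To estimate $B$, write $B(x,z)=\int_GI(g,x,z)\,dg$ for $z\in S$, where
\[
I(g,x,z)=J(z)\,v(z',tz'')\,\psi(\sigma)\,f(h),\qquad h=g\sigma z^{-1},
\]
and let $x$ vary in a compact subset of $U$. If $\sigma\in\supp\psi$, then $g^{-1}\cdot x=\sigma\cdot(e,t)$ lies in a fixed compact subset of $U$. Hence $I$ vanishes near every point with $(g,x)\notin\Ocal$, and is smooth on $G\times U\times S$. In bounding its derivatives we may assume that $\sigma\in\supp\psi$ and $(z',tz'')\in\supp v$. In particular, $z'$ is bounded.

Everything is now controlled by $h$. Indeed, \eqref{eq:equiv} gives
\[
\sigma(h,x)=z,\qquad h^{-1}\cdot x=(z',tz'')\in\supp v,
\]
so $\omega(z)$ is moderate in $h$ by Lemma \ref{lem:sigma}. Furthermore, $g=h\,z'\,\ba(z'')\,\sigma^{-1}$, and
\[
|\ba(z'')|\le C\sum_{j>k}|\log z_j|\le C\,l\log\omega(z).
\]
Consequently,
\begin{equation}
\label{eq:control}
e^{|g|}\,\omega(z)\le Ce^{\kappa|h|}
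\end{equation}
for suitable $C,\kappa$. By \eqref{eq:moderate} and Lemma \ref{lem:sigma}, also $\|\Ad(g\sigma)\|$ and all $\partial_x^\beta\sigma$ are then moderate in $h$.

For $s,p,q\in S$ one has
\[
g\,(sp)\,(zq)^{-1}=(gs)\,pq^{-1}\,(gs)^{-1}\cdot gsz^{-1}.
\]
Differentiating at $p=q=e$, we see that a left-invariant differential operator on $S\times S$ takes the function $(s,z)\mapsto f(gsz^{-1})$ to $\big(dL(\Ad(gs)X)f\big)(gsz^{-1})$, where $X\in\Ug$ depends only on the operator. By the chain rule and the last paragraph of Section \ref{Sec:2}, $\partial_x^\beta\partial_z^\alpha I$ is therefore a finite sum of terms $b\cdot(dL(Y)f)(h)$ with fixed $Y\in\Ug$. Each coefficient $b$ is a polynomial in $t$, in derivatives of $v$ and $\psi$, in elements of $\Pcal$ evaluated at $z$ or $\sigma$, in $x$-derivatives of $\sigma$, and in matrix entries of $\Ad(g\sigma)$. All of these are moderate in $h$. As $f\in\Sch(G)$, it follows that $\partial_x^\beta\partial_z^\alpha I=O(e^{-N|h|})$ for every $N$. With \eqref{eq:control} we obtain
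\[
|\partial_x^\beta\partial_z^\alpha I(g,x,z)|\le C_{\alpha,\beta,N}\,e^{-N|g|}\,\omega(z)^{-N}\qquad\text{for every } N.
\]
In view of \eqref{eq:volume} we may differentiate under the integral sign, and find
\begin{equation}
\label{eq:estimate}
|\partial_x^\beta\partial_z^\alpha B(x,z)|\le C'_{\alpha,\beta,N}\,\omega(z)^{-N},\qquad z\in S,
\end{equation}
for every $N$, locally uniformly in $x\in U$. Thus all derivatives of $B$ decrease rapidly as $\|z\|\to\infty$, and vanish to infinite order as $z_j\to0$ for any $j>k$. The extension of $B$ by zero is therefore smooth, and belongs to $\Syms(U\times\R^{k+l})$.
\end{proof}

We turn to the local expressions of $\pi(f)$. Let $\gamma\in G$, let $W_\gamma\subset\R^{k+l}$ be any bounded open set, and choose $v\in\CT(\R^{k+l})$ equal to $1$ on $W_\gamma$. The sets $\phi_\gamma(W_\gamma)$ form an atlas of $\widetilde\X$. In \cite{PR1,PR2} one works with finitely many of them, $\gamma$ representing elements of the Weyl group. Put
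\[
A_f^\gamma u=\big[\pi(f)(u\circ\phi_\gamma^{-1})\big]\circ\phi_\gamma|_{W_\gamma},\qquad u\in\CT(W_\gamma).
\]
Write $\phi_\gamma^g=\phi_\gamma^{-1}\circ g^{-1}\circ\phi_\gamma$, and let $c_\gamma(x,g)=v(\phi_\gamma^g(x))$, taken to be zero where $\phi_\gamma^g(x)$ is undefined. Set $\sigma_\gamma(g,x)=\sigma(\gamma^{-1}g\gamma,x)$. By \eqref{eq:sigma}, this is the point $\phi_\gamma^g(x)$ with its last $l$ coordinates divided by $t_1,\dots,t_l$. The auxiliary symbol of Parthasarathy and Ramacher is
\begin{equation}
\label{eq:aux}
\tilde a_f^\gamma(x,\xi)=e^{-i(n,\one)\cdot\xi}\int_Ge^{i\sigma_\gamma(g,x)\cdot\xi}\,c_\gamma(x,g)\,f(g)\,dg.
\end{equation}
The cut-off $c_\gamma$ is the one with which they restate their theorem in \cite[Section 2]{PR2}, see Remark \ref{rem:cutoff} below.

\begin{theorem}[Parthasarathy--Ramacher]
\label{thm:main}
Let $f\in\Sch(G)$. Then $\tilde a_f^\gamma\in\Symsl(W_\gamma\times\R^{k+l})$, and
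\[
A_f^\gamma u(x)=\int e^{ix\cdot\xi}a_f^\gamma(x,\xi)\,\hat u(\xi)\,\dbar\xi,\qquad u\in\CT(W_\gamma),
\]
with $a_f^\gamma(x,\xi)=\tilde a_f^\gamma(x,\xi_1,\dots,\xi_k,x_{k+1}\xi_{k+1},\dots,x_{k+l}\xi_{k+l})$. The Schwartz kernel of $A_f^\gamma$ is locally integrable on $W_\gamma\times W_\gamma$. It is thus determined by its restriction to $W_\gamma^*\times W_\gamma^*$, where it equals
\[
K_{A_f^\gamma}(x,y)=\int e^{i(x-y)\cdot\xi}a_f^\gamma(x,\xi)\,\dbar\xi.
\]
\end{theorem}

\begin{corollary}
\label{cor}
For $f\in\Sch(G)$ and every open $G$-orbit $\widetilde\X_\Delta\simeq G/K$, the operator $\pi(f)$ restricts to an operator of class $\Lb$ on the manifold with corners $\overline{\widetilde\X_\Delta}$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor}]
Put $f^\gamma(g)=f(\gamma g\gamma^{-1})$. This function lies in $\Sch(G)$, since $dL(X)f^\gamma=(dL(\Ad(\gamma)X)f)^\gamma$ and conjugation by $\gamma$ changes $|g|$ by at most $2|\gamma|$. From $\phi_\gamma=\gamma\cdot\phi_e$ we get $A_f^\gamma=A^e_{f^\gamma}$ and $\tilde a_f^\gamma=\tilde a^e_{f^\gamma}$, formed with the same open set and the same $v$. So we may assume that $\gamma=e$.

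Let $B$ be given by \eqref{eq:B}, and fix $x=(n,t)\in W_\gamma$. Apply \eqref{eq:push} first to $w(z)=u(z',tz'')$, noting that $w(\sigma(g,x))=u(g^{-1}\cdot x)$ and $vu=u$, and then to $w(z)=e^{iz\cdot\xi}$. The results are
\[
A_f^\gamma u(x)=\int B(x,z)\,u(z',tz'')\,dz,\qquad
\tilde a_f^\gamma(x,\xi)=e^{-i(n,\one)\cdot\xi}\int e^{iz\cdot\xi}B(x,z)\,dz.
\]
All assertions of the theorem now follow from Lemma \ref{lem:fourier}.

The closure of $\widetilde\X_\Delta$ meets each chart in a set $\{\varepsilon_1t_1\ge0,\dots,\varepsilon_lt_l\ge0\}$ with signs $\varepsilon_j=\pm1$. An operator of the form \eqref{eq:TB} restricts to this set because $z''\in\R^l_+$, and it keeps its form under the reflections $t_j\mapsto\varepsilon_jt_j$. This gives the corollary.
\end{proof}

The proof also shows how the kernel behaves at infinity. By \eqref{eq:kernel} and \eqref{eq:estimate}, $K_{A_f^\gamma}(x,y)$ vanishes on $W_\gamma^*\times W_\gamma^*$ unless $x_jy_j>0$ for all $j>k$. In that case, for every $N$,
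\[
|K_{A_f^\gamma}(x,y)|\le\frac{C_N}{|x_{k+1}\cdots x_{k+l}|}\prod_{j>k}\Big(\frac{x_j}{y_j}+\frac{y_j}{x_j}\Big)^{-N}.
\]

\begin{remark}
\label{rem:cutoff}
In \cite{PR1}, the symbol \eqref{eq:aux} is written with a cut-off $c_\gamma(g)$ independent of $x$, supported among the elements that map $\phi_\gamma(W_\gamma)$ into $\widetilde U_\gamma$. The amendment made in \cite{PR2}, which we have followed, cannot be avoided. To represent $A_f^\gamma$ for all $f$, such a cut-off would have to equal $1$ at every $g$ fixing a point of $\phi_\gamma(W_\gamma)$. Now for $G={\rm SL}(2,\R)$, the manifold $\widetilde\X$ is the Riemann sphere and $U=\C$. An open set meeting the real axis contains two real points, and some $g\in G$ fixes the first while sending the second to $\infty$.

Symbols formed with a cut-off $c(g)$ are nevertheless covered by Theorem \ref{thm:main}, provided that $cf\in\Sch(G)$ and the sets $\phi_\gamma^g(W_\gamma)$, $g\in\supp c$, lie in one compact set. One takes $v=1$ on that set as well, and replaces $f$ by $cf$.
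\end{remark}

\end{document}
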